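\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}

\theoremstyle{plain}
    \newtheorem{theorem}{Theorem}[section]
    \newtheorem{proposition}[theorem]{Proposition}
    \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
    \newtheorem*{remark}{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\Pj}{\mathscr{P}}
\newcommand{\Sk}{\mathscr{S}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Tamb}{\mathrm{Tamb}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Vect}{\mathbf{Vect}}
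\newcommand{\ox}{\otimes}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Centres of convolution categories and colimit sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{monoidal centre, Day convolution, Tambara module, colimit sketch}

\begin{abstract}
Pastro and Street proved that the centre and lax centre of the convolution
$\V$-category $[\A,\V]$ are functor categories when $\A$ is closed monoidal.
We determine what happens without closedness. For every promonoidal $\A$, both
are categories of models of explicit colimit sketches on a double $\D\A$. They
are functor categories under hypotheses weaker than closedness, but not in
general. The description by sketches is best possible: if $\K$ is the category
of models of any colimit sketch, then $\V\times\K$ is a centre $\Z[\A,\V]$, and
over a field $\A$ can be taken monoidal. We also show that every braided
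convolution category is a centre. It follows that every small additive braided
monoidal category, and in particular every modular tensor category, is the
centre of an additive monoidal category.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{promonoidal} structure on a small $\V$-category $\A$ amounts to a
monoidal structure on $[\A,\V]$ whose tensor product preserves colimits in each
variable~\cite{Day}. We then call $[\A,\V]$ a \emph{convolution category}. Every
monoidal $\A$ gives an example. Building on Tambara's treatment of the
autonomous case~\cite{Tamb}, Pastro and Street~\cite[Theorem~6.2]{PS} showed
that, for closed monoidal $\A$, the lax centre $\Z_l[\A,\V]$ and the centre
$\Z[\A,\V]$ are again functor categories. Their domains are localizations of a
$\V$-category $\D\A$ called the double of $\A$.

We go beyond that theorem in four respects.
\begin{enumerate}
\item We remove the hypothesis. For every promonoidal $\A$, the lax centre and
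centre are the categories of models of colimit sketches on $\D\A$
(Theorem~\ref{general}). In the closed case these sketches simply invert the
morphisms inverted in~\cite{PS}.

\item We obtain the original conclusion more widely (Theorem~\ref{functor}).
Closedness on one side suffices for the lax centre, although not for the centre
(Proposition~\ref{oneside}). Over $\Set$, preservation of connected limits can
replace closedness. Some hypothesis is needed, even for a finite symmetric
monoidal groupoid (Proposition~\ref{groupoid}).

\item We prove a converse to (1). For every colimit sketch, with category of
models $\K$, the category $\V\times\K$ is a centre $\Z[\A,\V]$. Over a field,
$\A$ can be taken monoidal (Theorem~\ref{converse}). One consequence is that it
is undecidable whether $\Z[\A,\V]$ is a functor category, for finite linear
monoidal $\A$.

\item We show that every braided convolution category, and every pseudo-pullback
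of such, is a centre as a braided monoidal category (Theorem~\ref{pullback}).
\end{enumerate}

The question of when these centres are functor categories was also studied
in~\cite{DaSt,DPS,Day07,LF}. The sufficient conditions in (2) overlap with
those papers; the cartesian case, for example, is in~\cite{DPS}. The proof of
(1) is formal, and follows~\cite{PS} closely. Stroi\'nski~\cite{Str} has
already extended the Cayley functor to non-closed $\A$, and Yue, Bai, Wu and
Lan~\cite{YBWL} describe lax module profunctors as modules over a promonad with
no assumption of rigidity. The main work here is in (3) and (4). It starts from
a categorical version of the familiar calculation of the centre of a triangular
matrix ring.

Point (4) should be compared with what is known for a modular tensor category.
It is the centre of a fusion category only if its Witt class is
trivial~\cite{DMNO}. Henriques~\cite{He} realized certain completed unitary
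examples as centres of categories of solitons. Kong and Zheng~\cite{KZ} realized
every one as the centre of a monoidal category enriched in the given braided
category. Our Corollary~\ref{braided} uses the usual centre of a linear monoidal
category, and needs no non-degeneracy, duals or semisimplicity.

\section{Convolution and sketches}

The base $\V$ is a complete and cocomplete symmetric monoidal closed category,
as in~\cite{Kelly}. Categories, functors, natural transformations and colimits
are enriched over $\V$. We write $0$ for initial objects and suppress
associativity and unit constraints. Our comparison functors all preserve tensors
with objects of $\V$. Morphisms $U\to\K(X,Y)$ correspond to morphisms
$U\ox X\to Y$, so such a functor is an equivalence as soon as its underlying
ordinary functor is. We shall check only the latter.

A \emph{functor category} is a category equivalent to $[\A,\V]$ with $\A$ small,
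and we put $yA=\A(A,-)$. An object is \emph{small projective} when its hom
functor is cocontinuous. A cocomplete category having a small strong generator
$\Pj$ of small projectives is equivalent to
$[\Pj^\op,\V]$~\cite[Theorem~5.26]{Kelly}. In particular:

\begin{proposition}\label{recognise}
If $\E$ is cocomplete and $\E\to[\A,\V]$ is a conservative cocontinuous functor
with a left adjoint $L$, then $\E$ is a functor category, with the $LyA$ as
small projective generators.
\end{proposition}

We write $*$ and $J$ for the tensor product and unit of a convolution category.
It is \emph{of monoidal type} if it is monoidally equivalent to $[\A,\V]$ with
$\A$ monoidal. This holds when a generator $\Pj$ as above is a full monoidal
subcategory; take $\A=\Pj^\op$~\cite{IK}. When $\V$ is the category of modules
over a commutative ring, the small projectives are the retracts of finite sums
of representables, and we may take $\Pj$ to consist of all of them.

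An object of the \emph{lax centre} $\Z_l\X$ of a convolution category $\X$ is an
object $F$ with a natural family $\theta_G:F*G\to G*F$ satisfying
\[
\theta_J=1,\qquad \theta_{G*H}=(G*\theta_H)(\theta_G*H).
\]
Morphisms are those commuting with $\theta$. The \emph{centre} $\Z\X$ is the
full subcategory where $\theta$ is invertible. It is braided monoidal. Colimits
in both are formed as in $\X$. The domain and codomain of $\theta_G$ are
cocontinuous in $G$. So it is enough to give $\theta$, and to check its axioms
and invertibility, on a full monoidal subcategory containing the representables.

A \emph{colimit sketch} $(\Sk,\Sigma)$ is a small category $\Sk$ with a set
$\Sigma$ of morphisms $\lambda:W\to W'$ in $[\Sk^\op,\V]$. Put
$W\cdot F=\int^sWs\ox Fs$. The category $\Mod(\Sk,\Sigma)$ of \emph{models} is
the full subcategory of $[\Sk,\V]$ on those $F$ for which each
$\lambda\cdot F:W\cdot F\to W'\cdot F$ is invertible. When $W'$ is
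representable, this says that $F$ takes a given cylinder to a colimit. The
assignment $W\mapsto W\cdot-$ is an equivalence between $[\Sk^\op,\V]$ and the
cocontinuous functors $[\Sk,\V]\to\V$~\cite[Theorem~4.51]{Kelly}. We may
therefore specify $\Sigma$ as a set of natural transformations between such
functors. The weight $W$ is recovered by evaluating on representables.

\section{Tambara modules and the double}

Let $\A$ be promonoidal and $\X=[\A,\V]$. Let $\G$ be the full subcategory of
$\X$ on the finite tensor products of representables, including $J$. The
category $[\G,\X]\cong[\G\ox\A,\V]$ has its own convolution product $\star$,
for which the inclusion $\iota:\G\to\X$ is a monoid. We define a \emph{Tambara
module} to be an $\iota$-bimodule. This is a functor $T:\G\to\X$ with commuting,
associative and unital natural actions
\[
\beta_l(A,X):A*TX\to T(A*X),\qquad \beta_r(X,B):TX*B\to T(X*B).
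\]
It is \emph{left strong} if $\beta_l$ is invertible, and \emph{strong} if both
actions are. We obtain categories
$\Tamb(\A)\supseteq\Tamb_{ls}(\A)\supseteq\Tamb_s(\A)$.

If $\A$ is monoidal then $\G\simeq\A^\op$. Writing $T(X,Y)=T(yX)Y$, the left
action has components
\[
\int^Z\A(A\ox Z,Y)\ox T(X,Z)\to T(A\ox X,Y).
\]
By the Yoneda lemma, these correspond to Tambara's morphisms
$T(X,Z)\to T(A\ox X,A\ox Z)$. If $\A$ is \emph{right closed}, so that
$\A(A\ox Z,Y)\cong\A(Z,Y^A)$, the domain is $T(X,Y^A)$. The right action is
similar. Thus our terminology agrees with~\cite{PS} where both apply.

\begin{proposition}\label{double}
There is an equivalence $\Tamb(\A)\simeq[\D\A,\V]$, where $\D\A$ has as objects
the pairs $(X,Y)$ with $X\in\G$ and $Y\in\A$, and has homs
\[
\D\A((X,Y),(X',Y'))=\int^{A,B\in\G}\G(A*X*B,X')\ox(A*yY*B)Y'.
\]
\end{proposition}

\begin{proof}
The forgetful functor $\Tamb(\A)\to[\G,\X]$ is conservative and cocontinuous,
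with left adjoint $\iota\star-\star\iota$. Apply Proposition~\ref{recognise}.
The displayed hom is the value at $(X',Y')$ of the free bimodule on the
representable $\G(X,-)\ox yY$.
\end{proof}

For monoidal $\A$ this is the double of~\cite{PS}. The components
\[
(A*TX)Y\to T(A*X)Y,\qquad (TX*B)Y\to T(X*B)Y
\]
of $\beta_l$ and $\beta_r$ are natural transformations between cocontinuous
functors of $T$. They define two sets $\Sigma_l$ and $\Sigma_r$ of cylinders in
$\D\A$.

\begin{theorem}\label{general}
For every promonoidal $\V$-category $\A$ there are equivalences:
\begin{itemize}
\item $\Z_l[\A,\V]\simeq\Tamb_{ls}(\A)\simeq\Mod(\D\A,\Sigma_l)$, and
\item $\Z[\A,\V]\simeq\Tamb_s(\A)\simeq\Mod(\D\A,\Sigma_l\cup\Sigma_r)$.
\end{itemize}
\end{theorem}

\begin{proof}
The equivalences on the right are restrictions of Proposition~\ref{double}. For
$F\in\X$, let $T_F$ be the left $\iota$-module with $T_FX=X*F$ and $\beta_l=1$.
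The left module morphisms $T_F\to T_{F'}$ are exactly the families $X*f$ with
$f:F\to F'$. Any left strong $T$ is isomorphic as a left module to $T_{TJ}$, by
$\beta_l(-,J)$.

A natural family $\beta_r$ on $T_F$ commutes with the left action if and only if
$\beta_r(X,B)=X*\theta_B$, where $\theta_B=\beta_r(J,B):F*B\to B*F$. The unit
and associativity axioms for $\beta_r$ are then the two axioms for $\theta$ on
$\G$. The family $X*f$ respects $\beta_r$ exactly when $f$ respects $\theta$.
Hence $(F,\theta)\mapsto T_F$ is an equivalence $\Z_l\X\to\Tamb_{ls}(\A)$.
Finally, $\beta_r$ is invertible if and only if $\theta$ is.
\end{proof}

\begin{theorem}\label{functor}
Let $\A$ be promonoidal. Then $\Z_l[\A,\V]$ is a functor category if either
\begin{enumerate}[{\upshape (a)}]
\item each $yA*-$ has a left adjoint, or
\item $\V=\Set$ and each $yA*-$ preserves small connected limits.
\end{enumerate}
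If the functors $-*yA$ satisfy the same condition, then $\Z[\A,\V]$ is a functor
category too.
\end{theorem}

\begin{proof}
Both conditions are stable under composition, so they extend from representables
to all objects of $\G$. We treat $\Sigma_l$; under the last hypothesis the same
arguments apply to $\Sigma_l\cup\Sigma_r$.

(a) The functor $T\mapsto(A*TX)Y$ on $\Tamb(\A)$ is a composite of right
adjoints, so it is represented by some object. That object is small projective,
because the functor is cocontinuous. Adjoin all these objects to the generators
of Proposition~\ref{double}. This gives $\Tamb(\A)\simeq[\D',\V]$ for a small
$\D'\supseteq\D\A$. By the Yoneda lemma, the members of $\Sigma_l$ are now
morphisms of $\D'$. Therefore $\Z_l[\A,\V]\simeq[\D'[\Sigma_l^{-1}],\V]$.

(b) The category $\K=\Mod(\D\A,\Sigma_l)$ is closed under colimits and connected
limits in $[\D\A,\Set]$. It is the inverter of a transformation between
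accessible functors, so it is accessible~\cite[Theorem~5.1.6]{MP}. Being
cocomplete, it is locally presentable, and so has a terminal object $\Omega$.
The functor
\[
\K\simeq\K/\Omega\longrightarrow[\D\A,\Set]/\Omega
\]
preserves the terminal object and connected limits, hence all limits. It is also
conservative and cocontinuous. It therefore has a left
adjoint~\cite[Theorem~1.66]{AR}. Its codomain is a functor category, so
Proposition~\ref{recognise} applies.
\end{proof}

If $\A$ is right closed monoidal, then $yA*-$ is restriction along $(-)^A$, so
(a) holds. If $\A$ is closed we can take $\D'=\D\A$, and we recover the
descriptions of both centres in~\cite{PS}.

For a monoidal $\A$ over $\Set$, the set $(yA*F)Y$ is the colimit of $FZ$ over
the category of pairs $(Z,A\ox Z\to Y)$. So (b) holds if each connected
component of that category has a terminal object. This covers discrete monoids,
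categories with finite coproducts as tensor product, and finite sets and
injections under disjoint union. It also covers monoidal groupoids in which each
$A\ox-$ is faithful. Faithfulness cannot be omitted.

\begin{proposition}\label{groupoid}
There is a symmetric monoidal groupoid $\A$ with five morphisms such that
neither $\Z_l[\A,\Set]$ nor $\Z[\A,\Set]$ is a topos.
\end{proposition}

\begin{proof}
The objects form the monoid $\{1,a,z\}$ with $a^2=z$ and $z$ absorbing. All
morphisms are automorphisms. The objects $1$ and $a$ have the group $G=\{1,g\}$
of order two, and $z$ has the trivial group. The tensor product multiplies
automorphisms in $G$, and is trivial when the product object is $z$.

A functor supported at $1$ is a $G$-set $H$. Both $H*ya$ and $ya*H$ are $H$
placed at $a$. Both $H*yz$ and $yz*H$ are $H/G$ placed at $z$. A lax central
structure on $H$ is thus an equivariant map $t=\theta_a:H\to H$ whose effect
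$\bar t$ on $H/G$ satisfies $\bar t^3=\bar t^2$; here $\theta_z=\bar t^2$. It is
central if $t$ is bijective.

Let $H_0=(G,1)$ and $H_1=(G,g)$. These are central, and each maps onto the
one-point central object $H_*$. Suppose a lax central object admits morphisms
$p$ to $H_0$ and $q$ to $H_1$. Then it is supported at $1$, say $(H,t)$. The
function $d=pq^{-1}:H/G\to G$, defined by pointwise division, satisfies
$d\bar t=gd$. Since $\bar t^3=\bar t^2$, the set $H$ must be empty. So, in
either centre, the pullback of the epimorphism $H_1\to H_*$ along $H_0\to H_*$
is $0\to H_0$. This is not an epimorphism, whereas epimorphisms in a topos are
stable under pullback.
\end{proof}

\section{Triangular categories}

Let $\X$ and $\Y$ be convolution categories. Let $\M$ be a functor category with
a left $\X$-action and a right $\Y$-action which commute and are cocontinuous in
each variable. We now write tensor products and actions by juxtaposition. The
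\emph{triangular category} $\T=\T(\X,\M,\Y)$ is $\X\times\M\times\Y$ with
\[
(X,m,Y)(X',m',Y')=(XX',\;Xm'+mY',\;YY')
\]
and unit $(J,0,J)$. A product of functor categories is a functor category, so
$\T$ is a convolution category.

\begin{proposition}\label{triangle}
The lax centre of $\T$ is equivalent to the following category. An object
consists of $(X,\sigma)\in\Z_l\X$, $(Y,\tau)\in\Z_l\Y$ and a natural family
$\phi_m:Xm\to mY$ such that
\begin{equation}\label{axioms}
\phi_{Gm}=(G\phi_m)\circ(\sigma_Gm),\qquad
\phi_{mH}=(m\tau_H)\circ(\phi_mH)
\end{equation}
for $G\in\X$ and $H\in\Y$. A morphism is a pair of lax central morphisms
commuting with $\phi$. The centre consists of the objects with $\sigma$, $\tau$
and $\phi$ invertible.
\end{proposition}

\begin{proof}
Let $(Z,\theta)$ be lax central, with $Z=(X,n,Y)$. Put $e=(0,0,J)$, so that
$Ze=(0,n,Y)$ and $eZ=(0,0,Y)$. Apply naturality of $\theta$ to $e\to(J,0,J)$.
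In the middle component it says that the identity of $n$ factors through $0$.
Hence $n\cong0$.

Now $Z(G,m,H)=(XG,Xm,YH)$ and $(G,m,H)Z=(GX,mY,HY)$. Every $(G,m,H)$ is
naturally the coproduct of its three components, so a natural $\theta$ is the
same as three natural families $\sigma_G$, $\phi_m$, $\tau_H$. The unit axiom
says that $\sigma_J=1$ and $\tau_J=1$. The other axiom can be checked on pairs
of components. The pairs $(G,G')$ and $(H,H')$ give the axioms for $\sigma$ and
$\tau$. The pairs $(G,m)$ and $(m,H)$ give \eqref{axioms}. All remaining pairs
have product $0$ and give no condition. The claims about morphisms and
invertibility follow componentwise.
\end{proof}

\begin{proposition}\label{oneside}
Let $\V=\Vect$ be the category of vector spaces over a field $k$. There is a
right closed monoidal $\A$ for which $\Z[\A,\V]$ is not abelian, and hence not a
functor category.
\end{proposition}

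\begin{proof}
Put $\Lambda=k[\epsilon]/(\epsilon^2)$, $R=\Lambda\times\Lambda$ and
$Q=k\times k$. Let $\X$, $\M$ and $\Y$ be the modules over $R$, $Q$ and $k$,
with actions $X\ox_Rm$ and $m\ox_kY$. The small projectives of $\T$ form a
monoidal subcategory, so $\T\simeq[\A,\V]$ with $\A$ its opposite. For a small
projective $A$, the formula for the tensor product shows that $A*-$ is
continuous as well as cocontinuous. It therefore has a left adjoint, which
preserves small projectives. Thus $\A$ is right closed.

In $\X$ and $\Y$ the unit is the only representable, so $\sigma$ and $\tau$ are
the symmetries and \eqref{axioms} is automatic. A family $\phi$ is a $Q$-linear
map $X\ox_RQ\to Q\ox_kY$. So an object of $\Z\T$ is a triple $(X_1,X_2,Y)$ of
two $\Lambda$-modules and a vector space, with isomorphisms
$X_1/\epsilon X_1\cong Y\cong X_2/\epsilon X_2$.

Consider the morphisms $f=(\epsilon,\epsilon,0)$ and $g=(\epsilon,0,0)$ from
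$(k,k,k)$ to $(\Lambda,\Lambda,k)$. A morphism of triples is determined by its
first two components, so $f$ is monic. Its cokernel, computed componentwise, is
$(\Lambda,\Lambda,k)\to(k,k,k)$, which kills $g$. But $g$ does not factor
through $f$, since the endomorphisms of $(k,k,k)$ are scalars. So $f$ is not the
kernel of its cokernel.
\end{proof}

\section{Braided categories as centres}

We want to choose $\M$ so that $\phi$ determines $\sigma$ and $\tau$. For this we
construct a module on which natural transformations automatically come from the
acting category.

Let $\E=[\B,\V]$ be a convolution category. Form a graph with two sources $s,s'$
and with sinks $t_0$ and $t_b$ for $b\in\B$. It has one edge from each source to
each sink. Label the edge $s'\to t_b$ by $Q(s',t_b)=yb$, and every other edge
$u\to v$ by $Q(u,v)=J$. An object $n$ of $\hat\E$ consists of an object
$n_v\in\E$ for each vertex and a morphism
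\[
n_u\,Q(u,v)\to n_v
\]
for each edge. Morphisms are families commuting with these. Colimits are formed
vertex by vertex, and $\E$ acts on the left by $(Xn)_v=Xn_v$.

Evaluation at $v$ has a left adjoint $L_v$. For a sink $v$, the object $L_vm$ is
$m$ at $v$ and $0$ elsewhere. For a source $u$, the object $L_um$ is $m$ at $u$,
is $0$ at the other source, and is $mQ(u,v)$ at each sink $v$, with identity
morphisms on the edges out of $u$. By Proposition~\ref{recognise}, $\hat\E$ is a
functor category with generators $L_vyb$. Note that $XL_vm\cong L_v(Xm)$.

\begin{proposition}\label{rigid}
For $X,Y\in\E$, every family $\psi_n:Xn\to Yn$ natural in $n\in\hat\E$ has the
form $\psi_n=fn$ for a unique $f:X\to Y$.
\end{proposition}

\begin{proof}
Put $\psi^v_m=(\psi_{L_vm})_v:Xm\to Ym$, which is natural in $m\in\E$. The
counit $L_vn_v\to n$ is the identity at $v$, so naturality gives
$(\psi_n)_v=\psi^v_{n_v}$. Since $\psi_{L_um}$ is a morphism of $\hat\E$, each
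edge $u\to v$ gives an equation
\[
\psi^v_{mQ(u,v)}=\psi^u_m\,Q(u,v).
\]
The edges labelled $J$ connect all the vertices, so all $\psi^v$ are equal to a
single family $\chi$. Put $f=\chi_J$. The edge $s'\to t_b$, with $m=J$, gives
$\chi_{yb}=f\,yb$. Both $Xm$ and $Ym$ are cocontinuous in $m$, so $\chi_m=fm$
for all $m$. Hence $\psi_n=fn$. Uniqueness follows by evaluating at $L_vJ$.
\end{proof}

Suppose now that $\E$ has a braiding $c$. Then $\E$ also acts on the right of
$\hat\E$. We put $(nY)_v=n_vY$, with edge morphisms
\[
n_uYQ\xrightarrow{\;n_u\,c_{Y,Q}\;}n_uQY\longrightarrow n_vY .
\]
One hexagon axiom makes this an action, and it commutes with the left action.
The other hexagon axiom and naturality show that the $c_{X,n_v}$ form a natural
isomorphism $\kappa_{X,n}:Xn\to nX$ in $\hat\E$.

\begin{theorem}\label{pullback}
Let $\Phi:\X\to\E$ and $\Psi:\Y\to\E$ be cocontinuous braided strong monoidal
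functors between braided convolution categories. Their pseudo-pullback
$\X\times_\E\Y$ is equivalent, as a braided monoidal category, to the centre of a
convolution category. If $\Phi$ and $\Psi$ are faithful, we can take that
category to be $\T(\X,\hat\E,\Y)$, with actions through $\Phi$ and $\Psi$.
\end{theorem}

\begin{proof}
An object of the pseudo-pullback is a triple $(X,Y,f)$ with $f:\Phi X\to\Psi Y$
invertible. Up to equivalence, the pseudo-pullback is unchanged if we use
instead the two faithful functors $\X\times\Y\to\X\times\E\times\Y$ taking
$(X,Y)$ to $(X,\Phi X,Y)$ and to $(X,\Psi Y,Y)$. So assume that $\Phi$ and
$\Psi$ are faithful, and apply Proposition~\ref{triangle}.

By Proposition~\ref{rigid}, a natural family $\phi_n:(\Phi X)n\to n(\Psi Y)$ has
the form
\[
\phi_n=\kappa_{\Psi Y,n}\circ(fn)=(nf)\circ\kappa_{\Phi X,n}
\]
for a unique $f:\Phi X\to\Psi Y$. It is invertible if and only if $f$ is. Since
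$\Phi$ and $\Psi$ are braided, the hexagon axiom at each vertex gives
\[
\phi_{Gn}=(G\phi_n)\circ(\Phi(c_{X,G})\,n),\qquad
\phi_{nH}=(n\,\Psi(c_{Y,H}))\circ(\phi_nH).
\]
When $\phi$ is invertible, \eqref{axioms} is therefore equivalent to
\[
\Phi(\sigma_G)\,n=\Phi(c_{X,G})\,n,\qquad n\,\Psi(\tau_H)=n\,\Psi(c_{Y,H})
\]
for all $n$. Taking $n=L_vJ$ and using faithfulness, we see that this says
$\sigma=c_{X,-}$ and $\tau=c_{Y,-}$. So the objects of $\Z\T$ correspond to the
triples $(X,Y,f)$.

Any morphisms $g:X\to X'$ and $h:Y\to Y'$ commute with the braidings. They
commute with $\phi$ exactly when $f'\circ\Phi g=\Psi h\circ f$. We thus have an
equivalence $\X\times_\E\Y\to\Z\T$.

The tensor product in $\Z\T$ of the images of $(X,Y,f)$ and $(X',Y',f')$ has
underlying object $(XX',0,YY')$ and family $(\phi_nY')\circ(X\phi'_n)$. By the
hexagon axiom for $c_{\Phi X\,\Phi X',\,n_v}$, this family corresponds to
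$f*f'$. The braiding of the two objects is $(\sigma_{X'},1,\tau_{Y'})$, that is,
$(c,1,c)$. So the equivalence is braided monoidal.
\end{proof}

\begin{proposition}\label{type}
Let $\V$ be the category of modules over a commutative ring. In the situation of
Theorem~\ref{pullback}, suppose that the small projectives of $\X$ and of $\Y$
form monoidal subcategories. Suppose also that $\Phi P*Q$ and $\Psi P'*Q$ are
small projective whenever $P$, $P'$ and $Q$ are. Then the small projectives of
$\T(\X,\hat\E,\Y)$ form a monoidal subcategory, so it is of monoidal type.
\end{proposition}

\begin{proof}
The small projectives of $\T$ are the triples of small projectives. Those of
$\hat\E$ are the retracts of finite sums of objects $L_vQ$ with $Q$ small
projective. They are stable under the two actions, since
$P\,L_vQ\cong L_v(\Phi P*Q)$ and, using $\kappa$,
$(L_vQ)P'\cong L_v(\Psi P'*Q)$.
\end{proof}

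\begin{corollary}\label{braided}
\begin{enumerate}[{\upshape (a)}]
\item Every braided convolution category is braided equivalent to the centre of
a convolution category.
\item Let $R$ be a commutative ring. Every small additive $R$-linear braided
monoidal category $\B$ is braided equivalent to the centre of a small additive
$R$-linear monoidal category $\Pj$. If $\B$ is a braided fusion category, $\Pj$
can be taken with finite-dimensional homs and finitely many indecomposable
objects.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $\Phi$ and $\Psi$ to be identities. For (b), do this with
$\E=[\B^\op,\V]$, where $\V$ is $R$-modules. Let $\Pj\subseteq\T$ consist of the
$(X,n,Y)$ with $X$ and $Y$ representable and $n$ small projective. As in
Proposition~\ref{type}, this is a monoidal subcategory, and it is a strong
generator of small projectives. So $\T\simeq[\Pj^\op,\V]$, and $\Z\Pj$ is the
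full subcategory of $\Z\T$ on the objects whose underlying object is in $\Pj$.
Under $\Z\T\simeq\E$, these are the representables.

In the fusion case, present $\E$ using only the simple objects of $\B$. The
graph is then finite, and $\T$ has finitely many small projective generators,
with finite-dimensional homs.
\end{proof}

The category $\Pj$ is not autonomous, so there is no conflict with~\cite{DMNO}.

\section{Sketches as centres}

To reach monoidal $\A$ over a field, we first need a normal form for sketches.

\begin{proposition}\label{normal}
Let $\V=\Vect$. Every colimit sketch has the same category of models, up to
equivalence, as one in which each $\lambda_s:Ws\to W's$ is an injection between
finite-dimensional spaces.
\end{proposition}

\begin{proof}
\emph{Step 1: finite dimension.} Given $(\Sk,\Sigma)$, choose an infinite set
$\Xi$ containing, disjointly, the morphisms of $\Sk$ and the elements of all the
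spaces $Ws$ and $W's$. Let $\tilde\Sk$ have as objects the pairs $(s,\mu)$ with
$s\in\Sk$ and $\mu\subseteq\Xi$ finite. The hom from $(s,\nu)$ to $(s',\mu)$ is
zero unless $\mu\subseteq\nu$. In that case it is the subspace of $\Sk(s,s')$
spanned by the composites of at most $|\nu|-|\mu|$ morphisms belonging to $\nu$,
the empty composite being allowed. These subspaces are finite-dimensional and
closed under composition. Let $\Pi:\tilde\Sk\to\Sk$ be the projection, and let
$\Sigma_0$ consist of the morphisms $1_s:(s,\nu)\to(s,\mu)$.

Restriction $\Pi^*$ identifies $[\Sk,\V]$ with the functors $F$ inverting
$\Sigma_0$. Indeed, for such an $F$ we can identify each $F(s,\mu)$ with
$F(s,\varnothing)$. For a fixed $\mu$, any finitely many $f:s\to s'$ lie in
$\tilde\Sk((s,\nu),(s',\mu))$ once $\nu$ is large enough. The resulting maps $Ff$
do not depend on $\mu$ or $\nu$, so they are linear and functorial in $f$.
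Likewise the components of a natural transformation do not depend on $\mu$.

Left Kan extension of presheaves along $\Pi$ is given by
\[
(\Pi_!X)s=\colim_\nu X(s,\nu),
\]
because the canonical comparison is invertible for representable $X$ and both
sides are cocontinuous in $X$. For $\lambda:W\to W'$ in $\Sigma$, let
$\tilde W(s,\nu)\subseteq Ws$ be spanned by the elements $(Wf)w$, where
$w\in\nu$ and $f$ is a composite of at most $|\nu|$ morphisms in $\nu$. Define
$\tilde W'(s,\nu)\subseteq W's$ in the same way, but add the subspace
$\lambda\tilde W(s,\nu)$. These are presheaves on $\tilde\Sk$ with
finite-dimensional values, and $\lambda$ restricts to
$\tilde\lambda:\tilde W\to\tilde W'$. The formula gives
$\Pi_!\tilde\lambda\cong\lambda$, whence
$\tilde\lambda\cdot\Pi^*F\cong\lambda\cdot F$. So $\Sigma_0$ and the
$\tilde\lambda$ form a sketch on $\tilde\Sk$ with the same models and with
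finite-dimensional weights.

\emph{Step 2: injectivity.} Assume now that the weights have finite-dimensional
values. Let an object of $\N$ consist of $F\in[\Sk,\V]$ and, for each $\lambda$,
a commutative diagram
\[
\begin{array}{ccccc}
 & & W\cdot F & \xrightarrow{\;\lambda\cdot F\;} & W'\cdot F\\
 & & \downarrow & & \downarrow\\
P_0 & \longrightarrow & P_1 & \longrightarrow & P_2
\end{array}
\]
of vector spaces. By Proposition~\ref{recognise}, $\N$ is a functor category,
with generators of two kinds. The first has $F=ys$ and
$(P_0,P_1,P_2)=(0,Ws,W's)$ for every $\lambda$. The second has $F=0$ and
$(P_0,P_1,P_2)$ equal to $(k,k,k)$, $(0,k,k)$ or $(0,0,k)$ for one $\lambda$,
and zero for the others.

Take the sketch which requires the two vertical maps, $P_0\to P_1$ and
$P_0\to P_2$ to be invertible. Its category of models is equivalent to
$\Mod(\Sk,\Sigma)$. On each generator, each of these four maps is a map of
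finite-dimensional spaces which is either invertible or has zero domain.
\end{proof}

\begin{theorem}\label{converse}
For every colimit sketch $(\Sk,\Sigma)$ there is a small promonoidal
$\V$-category $\A$ with
\[
\Z[\A,\V]\simeq\V\times\Mod(\Sk,\Sigma).
\]
If $\V=\Vect$, then $\A$ can be taken monoidal.
\end{theorem}

\begin{proof}
For a functor category $\N$, let $\V\ltimes\N$ be $\V\times\N$ with
\[
(U,n)*(U',n')=(U\ox U',\;U\ox n'+U'\ox n).
\]
This is a symmetric convolution category. Put
\[
\X=\V\ltimes[\Sk,\V],\qquad \Y=\V\ltimes([\Sk,\V]\times\V^\Sigma).
\]
Let $i$ range over $\Sigma\sqcup\{0\}$. Put $\N_0=[\Sk,\V]$, and let
$\N_\lambda$ be the category of arrows of $\V$. An object of $\E$ consists of
$U_*\in\V$ together with, for each $i$, an object $(U_i,n_i)$ of
$\V\ltimes\N_i$ and a morphism $U_i\to U_*$. With the componentwise tensor
product, $\E$ is a symmetric convolution category.

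Define $\Phi(U,F)$ and $\Psi(U,F,P)$ in $\E$ as follows. In both, all $U_i$ and
$U_*$ equal $U$, with identity morphisms between them. Their components in
$\N_i$ are
\[
\Phi_0F=F,\quad \Phi_\lambda F=\lambda\cdot F,\qquad
\Psi_0(F,P)=F,\quad \Psi_\lambda(F,P)=1_{P_\lambda}.
\]
The functors $\Phi$ and $\Psi$ are faithful, cocontinuous and symmetric strong
monoidal. An isomorphism $\Phi(U,F)\cong\Psi(U',F',P)$ consists of a single
isomorphism $U\cong U'$, an isomorphism $F\cong F'$, and isomorphisms of arrows
$\lambda\cdot F\cong1_{P_\lambda}$. The last exist, for some $P$, exactly when
$F$ is a model. They then determine $P$ up to a unique compatible isomorphism.
Thus $\X\times_\E\Y\simeq\V\times\Mod(\Sk,\Sigma)$, and Theorem~\ref{pullback}
gives the first assertion.

For $\V=\Vect$, put the sketch in the form of Proposition~\ref{normal}. We check
the hypotheses of Proposition~\ref{type}. The small projectives of
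$\V\ltimes\N$ are the pairs of small projectives, and they form a monoidal
subcategory. The small projective arrows of $\Vect$ are the injections between
finite-dimensional spaces. Since $\Phi_\lambda(ys)=\lambda_s$, every $\Phi_i$
preserves small projectives. So does every $\Psi_i$.

The category $\E$ is generated by the small projectives of the $\N_i$, the object
$Q_*$ with $U_*=k$, and the objects $Q_i$ with $U_i=U_*=k$; all unmentioned
components are zero. For generators $Q$ of the first two kinds,
$\Phi(U,F)*Q\cong U\ox Q$. For the third kind,
\[
\Phi(U,F)*Q_i\cong(U\ox Q_i)\oplus\Phi_iF .
\]
These are small projective when $(U,F)$ is. The same calculation applies to
$\Psi$.
\end{proof}

Theorems~\ref{general} and~\ref{converse} say that centres of convolution
categories and categories of models of colimit sketches are the same, up to a
factor $\V$. Over a field there is a similar statement for lax centres.

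\begin{proposition}\label{lax}
For $\V=\Vect$, every $\Mod(\Sk,\Sigma)$ is a direct factor of the lax centre of
a convolution category.
\end{proposition}

\begin{proof}
Take the weights to have finite-dimensional values, and put $\N=[\Sk,\V]$. For
$\lambda:W\to W'$, the functors $E=W\cdot-$ and $E'=W'\cdot-$ then have
cocontinuous right adjoints $R$ and $R'$. Let $\F$ be the free strict monoidal
category generated by objects and morphisms
\[
I\to H_\lambda\leftarrow G_\lambda\to H'_\lambda\leftarrow I
\qquad(\lambda\in\Sigma),
\]
where $I$ is the unit. Let these act on the left of $\N$ as
$1\to RE\leftarrow R'E\to R'E'\leftarrow1$, using the units of the adjunctions,
$\lambda$ and its mate. Let $\F$ act trivially on the right. Both actions extend
cocontinuously to the convolution category $\X$ of linear presheaves on $\F$.

Give $\X\times\N$ the tensor product $(X,F)(X',F')=(XX',XF'+FX')$. Products of
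two objects of $\N$ vanish, so the data and axioms for a lax central object
$(X,F)$ separate into those involving $X$ and those involving $F$. The lax centre
is therefore a product of two categories. The second consists of the $F\in\N$
with a natural, unital and multiplicative family $\theta_G:F\to GF$ for
$G\in\F$.

By freeness, such a family is given by its values on the generators, subject to
naturality in the generating morphisms. This forces $\theta_{H_\lambda}$ and
$\theta_{H'_\lambda}$ to be the units. It then says that the transpose
$E'F\to EF$ of $\theta_{G_\lambda}$ is a two-sided inverse to $\lambda\cdot F$.
So the second factor is $\Mod(\Sk,\Sigma)$.
\end{proof}

Call a linear monoidal category \emph{finite} if it is the additive hull of
finitely many objects with finite-dimensional homs. Over $\mathbb{Q}$ it can be
specified by finitely many structure constants.

\begin{corollary}
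There is no algorithm which decides, given a finite $\mathbb{Q}$-linear monoidal
category $\A$, whether $\Z[\A,\Vect]$ is a functor category.
\end{corollary}

\begin{proof}
Let $P$ be the face poset of a finite connected simplicial complex with
fundamental group $\pi$. Functors $P\to\Vect$ inverting all morphisms are
$\mathbb{Q}\pi$-modules. On the linearization of $P\times\{0<1\}$, take the
sketch which requires that
\begin{itemize}
\item $F(-,0)$ and $F(-,1)$ invert all morphisms of $P$;
\item each $F(p,0)\to F(p,1)$ has zero cokernel; and
\item $\colim F(-,0)\to\colim F(-,1)$ is invertible.
\end{itemize}
Its category $\K$ of models consists of the surjections of
$\mathbb{Q}\pi$-modules which are bijective on coinvariants. If $\pi$ is trivial
then $\K\simeq\Vect$. Otherwise the morphism from
$1:\mathbb{Q}\pi\to\mathbb{Q}\pi$ to the augmentation
$\mathbb{Q}\pi\to\mathbb{Q}$ is monic and epic but not invertible, so $\K$ is
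not abelian. Hence $\Vect\times\K$ is a functor category if and only if $\pi$ is
trivial.

This sketch is finite and has finite-dimensional weights, so Step~1 of
Proposition~\ref{normal} is not needed. Step~2 and the construction in
Theorem~\ref{converse} involve finitely many generators, and compute their homs
and tensor products by finite-dimensional linear algebra. We thus obtain
effectively a finite $\A$ with $\Z[\A,\Vect]\simeq\Vect\times\K$. Every finite
group presentation effectively yields such a complex, and triviality of finitely
presented groups is undecidable~\cite{Rabin}.
\end{proof}

\begin{remark}
Three questions are not settled here. For $\V$ other than $\Vect$, and in
particular for $\Set$, the category $\A$ in Theorem~\ref{converse} is only shown
to be promonoidal. The converse for lax centres is proved only over a field, and
with a complementary factor that depends on the sketch. Finally,
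Theorem~\ref{pullback} gives a sufficient condition for a braided monoidal
category to be the centre of a convolution category; we do not know whether every
such centre is a pseudo-pullback of that kind.
\end{remark}

\end{document}
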